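\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}

\title[A short proof of proper homotopy nonrigidity]{A Short Proof of Proper Homotopy Nonrigidity for Open Contractible Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim showed that the interior of a compact contractible $N$-manifold is determined, among such interiors, by its proper homotopy type when $N=3,4$, and that this fails for even $N\geq6$ and odd $N\geq9$. We give a short proof. The even-dimensional examples come from one explicit $2\times2$ matrix. The odd-dimensional examples are built from them and are distinguished by signatures of hypersurfaces. The argument applies to every $N\geq6$, so it also settles dimension seven.
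\end{abstract}

\maketitle

\section{Introduction}

Open contractible manifolds are told apart by their behavior at infinity, and proper homotopy theory is the first tool for measuring it. For Euclidean space this tool is enough: by Stallings~\cite{Stallings}, a smooth open $N$-manifold properly homotopy equivalent to $\R^N$, $N\geq5$, is homeomorphic to $\R^N$. Kim~\cite{Kim} asked whether it is enough for all interiors of compact contractible manifolds, and proved the following theorem with the exception of $N=7$.

\begin{maintheorem}[Rigidity and nonrigidity]\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $N=3$ or $4$. Two compact contractible topological $N$-manifolds with properly homotopy equivalent interiors are homeomorphic, and hence so are their interiors.
\item Let $N\geq6$. There are infinitely many compact contractible smooth $N$-manifolds whose interiors have the same proper homotopy type and distinct homeomorphism types.
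\end{enumerate}
\end{maintheorem}

The case $N=7$ answers \cite[Open Problem~1]{Kim}. As in \cite{Kim}, both parts reduce to statements about boundaries. For part (ii) the statement is the following. Homology spheres are integral throughout.

\begin{maintheorem}[The boundary families]\label{thm:boundaries}
Let $N\geq6$. There are infinitely many compact contractible smooth $N$-manifolds whose boundaries are homotopy equivalent homology spheres, no two of which are topologically $h$-cobordant.
\end{maintheorem}

For $N=2d$ we follow Kim's plan. We apply Wall realization to a homology sphere with fundamental group $\SL(2,7)$ and separate the resulting manifolds $\Sigma_k$ by a rho invariant. This method goes back to Wall~\cite[Chapter~14]{Wall}; see also Chang--Weinberger~\cite{CW}. Where Kim uses the rational computation of the $L$-groups of finite groups, we write down one matrix, which works for both parities of $d$.

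The main simplification is for $N=2d+1$. Kim's proof, the only earlier one we know, uses the Farrell--Jones isomorphism for hyperbolic groups, the equivariant Chern character, Mostow rigidity, algebraic Poincar\'e triads and Weinberger's higher rho invariant. We need none of them. We take a fixed homology $2d$-sphere and replace a tube around a loop by the product of a circle and a punctured $\Sigma_k$, as in the satellite construction of knot theory. An eight-fold cover of the result has first Betti number one. A hypersurface dual to the generator of its first cohomology recovers the rho invariant of $\Sigma_k$, up to an error which is bounded independently of $k$.

The closest precedent for this argument is in the introduction of Weinberger's paper~\cite{Weinberger}. There, products of a circle with lens spaces are distinguished in an infinite cyclic cover, and it is explained that middle-dimensional homology can destroy such a distinction. Our bound on the error, Lemma~\ref{lem:bound}, is a version of Novikov's argument for codimension-one signatures~\cite{Novikov}.

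Sections~\ref{sec:transfer} and~\ref{sec:low} treat the passage from boundaries to interiors and the dimensions three and four, along the lines of \cite{Kim}. Sections~\ref{sec:even} and~\ref{sec:odd} construct the homology spheres, and Section~\ref{sec:fillings} fills them. Section~\ref{sec:five} comments on dimension five. No result of \cite{Kim} is assumed.

\section{Boundaries and interiors}\label{sec:transfer}

By Lefschetz duality, the boundary of a compact acyclic manifold is a homology sphere.

\begin{proposition}[Transfer principle]\label{prop:transfer}
Let $C_0$ and $C_1$ be compact contractible topological $N$-manifolds, $N\geq3$, with boundaries $Y_0$ and $Y_1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The interiors are properly homotopy equivalent if and only if $Y_0\simeq Y_1$.
\item If the interiors are homeomorphic, there is a topological $h$-cobordism from $Y_0$ to $Y_1$.
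\end{enumerate}
\end{proposition}

\begin{proof}
Using collars, write $\Int C_i=K_i\cup(Y_i\times[0,\infty))$ with $K_i\cong C_i$.

(i) A proper map $f\colon\Int C_0\to\Int C_1$ sends $Y_0\times[t,\infty)$ into $Y_1\times[0,\infty)$ for large $t$, and so defines a homotopy class $\partial f\colon Y_0\to Y_1$. This assignment respects identities and composition. The same observation applied to a proper homotopy shows that $\partial f$ depends only on the proper homotopy class of $f$. Hence $\partial f$ is a homotopy equivalence whenever $f$ is a proper homotopy equivalence.

Conversely, let $h\colon Y_0\to Y_1$ and $h'\colon Y_1\to Y_0$ be homotopy inverses. Since the $K_i$ are contractible, $h\times\id$ and $h'\times\id$ extend to proper maps $f$ and $f'$ between the interiors, carrying $K_0$ and $K_1$ into each other. A homotopy $h'h\simeq\id$ gives a level-preserving homotopy $f'f\simeq\id$ on $Y_0\times[0,\infty)$. It extends over $K_0\times I$, with the prescribed ends, because $K_0$ is contractible. The extension is proper, and $ff'$ is treated in the same way.

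(ii) Identify the interiors and choose collar tails $U_i\cong Y_i\times[0,\infty)$ with $U_1\subset\Int U_0$. The inclusion $U_1\to U_0$ represents $\partial f$ for a homeomorphism $f$, so it is a homotopy equivalence. Thus both boundary components of the compact cobordism $W=U_0\setminus\Int U_1$ include into $U_0$ by homotopy equivalences. Since $U_0$ deformation retracts onto $W$, this is an $h$-cobordism.
\end{proof}

\section{Rigidity in dimensions three and four}\label{sec:low}

We use two consequences of geometrization. A prime homology three-sphere is $S^3$, the Poincar\'e sphere, or aspherical \cite{AFW}. A homotopy equivalence of closed oriented aspherical three-manifolds is homotopic to a homeomorphism \cite[Theorem~0.7]{KL}. Let $\Delta$ be the fundamental group of the Poincar\'e sphere. It has order $120$ and maps onto $A_5$, and the fundamental class generates $H_3(\Delta;\Z)\cong\Z/120$.

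A connected sum depends on the orientations of its summands, a point not addressed in \cite{Kim}. We keep track of them in group homology, as in Swarup~\cite{Swarup}.

\begin{lemma}[Homology three-spheres]\label{lem:three}
Homotopy equivalent homology three-spheres are homeomorphic.
\end{lemma}

\begin{proof}
Let $f\colon Y\to Y'$ be a homotopy equivalence, and orient the manifolds so that it has degree one. Take prime decompositions $Y=\#Y_i$ and $Y'=\#Y'_j$ without $S^3$ summands. The groups $G_i=\pi_1Y_i$ and $G'_j=\pi_1Y'_j$ are nontrivial, perfect and freely indecomposable. By the Kurosh subgroup theorem we can renumber so that $f_*$ sends each $G_i$ onto a conjugate of $G'_i$. Killing the other factors gives isomorphisms $\theta_i\colon G_i\to G'_i$. The pinch maps onto the summands have degree one, so $\theta_i$ carries the class of $Y_i$ in $H_3(G_i;\Z)$ to that of $Y'_i$.

If $G_i$ is infinite, it follows that $\theta_i$ is induced by an orientation-preserving homeomorphism. Otherwise $Y_i$ and $Y'_i$ are Poincar\'e spheres. If they were oppositely oriented, some automorphism of $\Delta$ would act by $-1$ on $H_3(\Delta;\Z)$. After composition with an inner automorphism, it preserves a Sylow subgroup $\Z/3$. It acts on this subgroup by $\pm1$, hence on $H_3(\Z/3;\Z)$ by $(\pm1)^2=1$. The latter group maps onto the $3$-torsion of $H_3(\Delta;\Z)$, a contradiction. So the oriented summands agree, and $Y\cong Y'$.
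\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
A compact contractible three-manifold has boundary $S^2$. Capping it off gives $S^3$ by the Poincar\'e theorem, so it is a ball by the Schoenflies theorem.

Let $C_0$ and $C_1$ be compact contractible four-manifolds with properly homotopy equivalent interiors. By Proposition~\ref{prop:transfer} and Lemma~\ref{lem:three}, their boundaries can be identified with one homology sphere $Y$. Then $C_0\cup(Y\times I)\cup C_1$ is a homotopy four-sphere, hence homeomorphic to $\partial B^5$ by Freedman's theorem. This makes $B^5$ an $h$-cobordism from $C_0$ to $C_1$ relative to the boundary. A simply connected five-dimensional $h$-cobordism is topologically a product \cite[\S7.1]{FQ}, so $C_0\cong C_1$.
\end{proof}

\section{The even-dimensional construction}\label{sec:even}

Fix $d\geq3$. In this section and the next, manifolds are smooth and oriented.

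\subsection{The group $\SL(2,7)$ and the rho invariant}

The finite group $F=\SL(2,7)$ has $H_1(F;\Z)=H_2(F;\Z)=0$. Klein's representation of $\PSL(2,7)$ gives a homomorphism $\alpha\colon F\to U(3)$, and there is an element $g\in F$ of order seven for which $\alpha(g)$ has eigenvalues $\zeta,\zeta^2,\zeta^4$, where $\zeta=e^{2\pi i/7}$; see \cite{Atlas}.

Call a unitary local system \emph{admissible} if it is pulled back from $\alpha$ by a map to $BF$. Since $F$ is finite, a compact manifold carries only finitely many admissible systems up to isomorphism.

For a compact $2d$-manifold $R$ with a unitary local system $\beta$, let $\sign(R;\beta)$ be the signature of the intersection form on $H_d(R;\beta)$. When $d$ is odd we first multiply the form by $-i$ to make it Hermitian. Classes coming from $\partial R$ lie in its radical.

\begin{theorem}[{\cite[Theorem~2.4]{APS}}]\label{thm:rho}
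Closed $(2d-1)$-manifolds $M$ with an admissible system $\beta$ have a diffeomorphism invariant $\rho(M;\beta)\in\R$. It is additive under disjoint union, changes sign with the orientation, and vanishes if $\beta$ is trivial. With a suitable sign convention, every compact $2d$-manifold $R$ with an admissible system $\beta$ satisfies
\begin{equation}\label{eq:defect}
\rho(\partial R;\beta)=3\sign(R;\C)-\sign(R;\beta).
\end{equation}
\end{theorem}

\subsection{An explicit form}

For a matrix over a group ring, let $*$ denote transposition followed by inversion of group elements. Put
\begin{equation}\label{eq:matrix}
B=\begin{pmatrix}1-g^{-1}&1\\0&1+g\end{pmatrix},
\qquad A=B+(-1)^dB^*.
\end{equation}

\begin{lemma}\label{lem:matrix}
The matrix $A$ is invertible over $\Z F$. Its signature is $0$ in the trivial representation and $4$ in the representation $\alpha$.
\end{lemma}

\begin{proof}
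For $d$ even and $d$ odd respectively, $A$ is
\[
\begin{pmatrix}2-g-g^{-1}&1\\1&2+g+g^{-1}\end{pmatrix},
\qquad
\begin{pmatrix}g-g^{-1}&1\\-1&g-g^{-1}\end{pmatrix}.
\]
Its entries commute, and $\det A=\pm(h-1+h^{-1})$ with $h=g^2$. This is a unit, because $h^7=1$ gives
\[
(h-1+h^{-1})(1+h+h^{-1}-h^3-h^{-3})=1.
\]
Substitute $g=e^{i\theta}$. The Hermitian matrix $A$, respectively $-iA$, has determinant $4\sin^2\theta-1$ and trace $4$, respectively $4\sin\theta$. Its signature is therefore $2$ if $\sin\theta>\frac12$ and $0$ if $|\sin\theta|<\frac12$. At $g=1,\zeta,\zeta^2,\zeta^4$ we get $0,2,2,0$.
\end{proof}

\subsection{Homology spheres with unbounded rho invariant}

\begin{theorem}[{Wall realization, \cite[Theorem~5.8 and its proof]{Wall}}]\label{thm:wall}
Let $Q$ be a compact connected $(2d-1)$-manifold, $d\geq3$. Let $\Lambda$ be an invertible $r\times r$ matrix over $\Z[\pi_1Q]$ of the form $\Psi+(-1)^d\Psi^*$. One can attach $r$ handles of index $d$ to $Q\times I$, along null-homotopic spheres in $\Int Q\times\{1\}$, so that:
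\begin{enumerate}[label=\textup{(\roman*)}]
\item in the resulting manifold $T\simeq Q\vee\bigvee^rS^d$, the $r$ spheres have equivariant intersection matrix $\Lambda$;
\item a retraction $T\to Q$ restricts on the new end $Q'$ to a homotopy equivalence $Q'\to Q$ which is the identity on the boundary.
\end{enumerate}
\end{theorem}

Wall also assumes that $\Lambda$ is simple, but this serves only to make the equivalence in (ii) simple; compare \cite[Chapter~11]{Ranicki}.

By Kervaire \cite[Theorem~1]{Kervaire}, a finitely presented group with $H_1=H_2=0$ is the fundamental group of a smooth homology sphere in each dimension at least five. Choose a homology $(2d-1)$-sphere $\Sigma_0$ with fundamental group $F$, and remove an open disc to get an acyclic manifold $Q_0$. For $k\geq1$, apply Theorem~\ref{thm:wall} to $Q_0$ and the block sum of $k$ copies of $A$. We obtain homotopy equivalences
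\begin{equation}\label{eq:Q}
Q_k\longrightarrow Q_0\qquad\text{equal to the identity on }\partial Q_k=S^{2d-2}.
\end{equation}
The manifolds $\Sigma_k=Q_k\cup D^{2d-1}$ are thus homotopy equivalent homology spheres with fundamental group $F$.

Adding $D^{2d-1}\times I$ to $T$ gives a cobordism $W_k\simeq\Sigma_0\vee\bigvee^{2k}S^d$ from $\Sigma_0$ to $\Sigma_k$. The homology of $\Sigma_0$ lies in the radical of its intersection forms, so Lemma~\ref{lem:matrix} gives $\sign(W_k;\C)=0$ and $|\sign(W_k;\alpha)|=4k$. By \eqref{eq:defect},
\begin{equation}\label{eq:growth}
|\rho(\Sigma_k;\alpha)-\rho(\Sigma_0;\alpha)|=4k.
\end{equation}

\begin{proposition}[Finiteness for $N=2d$]\label{prop:even}
A closed connected $(2d-1)$-manifold $Z$ is smoothly $h$-cobordant to $\Sigma_k$ for only finitely many $k$.
\end{proposition}

\begin{proof}
The system $\alpha$ extends over an $h$-cobordism from $\Sigma_k$ to $Z$. Both signatures in \eqref{eq:defect} vanish, since all homology comes from the boundary. Hence $|\rho(\Sigma_k;\alpha)|=|\rho(Z;\beta)|$ for one of the finitely many admissible systems $\beta$ on $Z$. By \eqref{eq:growth}, this bounds $k$.
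\end{proof}

\section{The odd-dimensional construction}\label{sec:odd}

\subsection{Signatures of hypersurfaces}

\begin{lemma}[Signature bound]\label{lem:bound}
Let $M$ be a $(2d+1)$-manifold, possibly noncompact and with boundary, and let $\beta$ be a unitary local system on $M$. Suppose that a compact neatly embedded hypersurface $R$ cuts $M$ into two sides $M_+$ and $M_-$. Then
\[
|\sign(R;\beta)|\leq\dim H_d(M;\beta).
\]
\end{lemma}

\begin{proof}
All homology has coefficients in $\beta$. Let $K$ and $K_\pm$ be the kernels of the maps from $H_d(R)$ to $H_d(M)$ and $H_d(M_\pm)$. If $x\in K$, the Mayer--Vietoris sequence provides $y\in H_d(R)$ with the same image as $x$ in $H_d(M_+)$ and with zero image in $H_d(M_-)$. Thus $K=K_++K_-$.

Two cycles in the boundary of a manifold which bound in that manifold have intersection number zero. So the intersection form vanishes on $K_+$ and on $K_-$. In the quotient of $K$ by its radical, the image of one of these two subspaces has at least half the dimension. Hence the form on $K$ has signature zero. Finally, restricting a Hermitian form to a subspace changes the signature by at most the codimension, and $K$ has codimension at most $\dim H_d(M)$.
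\end{proof}

\subsection{A homology sphere with an eight-fold cover}

By a \emph{tube} in a $2d$-manifold we mean an embedded $S^1\times D^{2d-1}$. Its \emph{meridian discs} are the discs $\{t\}\times D^{2d-1}$.

\begin{lemma}\label{lem:base}
There are a homology $2d$-sphere $Y$, a tube $\tau\subset Y$, a connected eight-fold cover $Y'\to Y$ and an embedded $(2d-1)$-sphere $S\subset Y'$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every covering space of $E=Y\setminus\Int\tau$ has $H_d(-;\C)=0$;
\item $H^1(Y';\Z)\cong\Z$;
\item $S$ meets the preimage of $\tau$ in finitely many meridian discs, and some component $\tau'$ of this preimage contains exactly one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_1$ be the product of $D^{2d-2}$ with the complement of an open ball in the Poincar\'e sphere, and let $V$ be the boundary connected sum of two copies of $V_1$. Both are acyclic $(2d+1)$-manifolds with handles of index at most two. Their boundaries $P=\partial V_1$ and $Y=\partial V=P\#P$ are homology spheres. The dual handles have index at least $2d-1$. In particular $\pi_1P\cong\Delta$.

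Property (i) holds for any tube. Indeed, up to homotopy $Y$ is obtained from $E$, and $V$ from $Y$, by attaching cells of dimension at least $2d-1\geq d+2$. So every cover of $E$ extends to a cover of $V$ with the same $H_d$. This group vanishes because $V$ is homotopy equivalent to a two-complex.

Since $\Delta$ maps onto $A_5$, the punctured manifold $P$ has a connected five-fold cover. Cover each half of $P\#P$ by this five-fold cover together with three trivial sheets. There are then eight boundary spheres on each side, and any matching of them defines an eight-fold cover of $Y$. Join the two five-fold pieces along two spheres. Join the three remaining spheres of each to the trivial sheets on the other side. The resulting cover $Y'$ is assembled from pieces with finite fundamental group, along a connected graph with exactly one cycle. This proves (ii).

Let $S$ be one of the two spheres between the five-fold pieces. It does not separate $Y'$, so some loop crosses it transversely once. After a small perturbation, the projection of this loop to $Y$ is embedded and transverse to the connected-sum sphere. A thin tube $\tau$ around the projection, meeting that sphere in meridian discs, satisfies (iii).
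\end{proof}

\subsection{Replacing the tube}

With $Q_k$ as in \eqref{eq:Q}, define
\[
X_k=E\cup_{S^1\times S^{2d-2}}(S^1\times Q_k).
\]
The maps \eqref{eq:Q} and the identity of $E$ give homotopy equivalences $X_k\simeq X_0$.

Extend the identity of $S^{2d-2}$ to a map $Q_k\to D^{2d-1}$. It induces a map $X_k\to Y$. Since $Q_k$ is acyclic, Mayer--Vietoris shows that this map and its pullback $X'_k\to Y'$ are homology equivalences. Thus $X_k$ is a homology sphere, and $X'_k$ is a connected eight-fold cover of it with $H^1(X'_k;\Z)\cong\Z$.

The manifold $X'_k$ is obtained from $Y'$ by replacing each lifted tube with a copy of $S^1\times Q_k$. We call the copy that replaces $\tau'$ the \emph{marked piece}, and define three objects.
\begin{itemize}
\item The admissible system $\beta_k$ is the pullback of $\alpha$ under the map $X'_k\to Q_k/\partial Q_k\cong\Sigma_k$ which is the projection on the marked piece and is constant elsewhere.
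\item The hypersurface $S_k\subset X'_k$ is obtained from $S$ by replacing each meridian disc with the corresponding copy of $Q_k$. A circle $S^1\times\{q\}$ in the marked piece crosses it once, so its dual class $u_k$ generates $H^1(X'_k;\Z)$.
\item The space $\widehat X_k$ is the infinite cyclic cover of $X'_k$ defined by $u_k$.
\end{itemize}
Put $b=\dim H_d(Q_0,\partial Q_0;\alpha)$. This is a finite number independent of $k$.

\begin{lemma}\label{lem:data}
For every $k$,
\[
|\rho(S_k;\beta_k)|=|\rho(\Sigma_k;\alpha)|,\qquad
H_d(\widehat X_k;\C)=0,\qquad
\dim H_d(\widehat X_k;\beta_k)\leq b.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:base}(iii), $S_k$ is a connected sum $(\pm\Sigma_k)\#L$, and $\beta_k$ is $\alpha$ on the first summand and trivial on $L$. Attaching a one-handle gives a cobordism from $\pm\Sigma_k\sqcup L$ to $S_k$. The system extends over it, and its $d$-dimensional homology comes from the boundary. The first equality now follows from Theorem~\ref{thm:rho}.

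Next take coefficients in either $\C$ or $\beta_k$, and let $\widehat E\subset\widehat X_k$ be the preimage of $E$. The coefficients are trivial on $\widehat E$, so $H_d(\widehat E)=0$ by Lemma~\ref{lem:base}(i). Hence $H_d(\widehat X_k)$ injects into
\[
H_d(\widehat X_k,\widehat E)\cong\bigoplus_\ell H_d(\ell\times Q_k,\ell\times\partial Q_k),
\]
where $\ell\times Q_k$ runs over the components lying over $S^1\times Q_k\subset X_k$, and each $\ell$ is a line or a circle. A summand with trivial coefficients vanishes, because $(Q_k,\partial Q_k)$ has untwisted homology only in degree $2d-1>d$. Nontrivial coefficients occur only over the marked piece. Since $u_k$ takes the value $\pm1$ on its circle factor, the preimage of that piece is a single copy of $\R\times Q_k$. It contributes $H_d(Q_k,\partial Q_k;\alpha)$, which has dimension $b$ by \eqref{eq:Q}.
\end{proof}

\begin{proposition}[Finiteness for $N=2d+1$]\label{prop:odd}
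A closed connected $2d$-manifold $Z$ is smoothly $h$-cobordant to $X_k$ for only finitely many $k$.
\end{proposition}

\begin{proof}
Consider triples $(Z',u,\beta)$, where $Z'$ is a connected eight-fold cover of $Z$ with $H^1(Z';\Z)\cong\Z$, the class $u$ is a generator, and $\beta$ is an admissible system on $Z'$. There are finitely many triples up to isomorphism. For each one, choose a smooth map $Z'\to S^1$ representing $u$ and having $1$ as a regular value, and let $M$ be the preimage of $1$. Let $c$ be an upper bound for the finitely many numbers $|\rho(M;\beta)|$. These choices do not involve $k$.

Suppose that $W$ is a smooth $h$-cobordism from $X_k$ to $Z$. The cover $X'_k$ extends to a cover $W'$ of $W$, which is an $h$-cobordism from $X'_k$ to a cover $Z'$ of $Z$. The class $u_k$ and the system $\beta_k$ extend to a class $u$ and an admissible system $\beta$ on $W'$. Their restrictions to $Z'$ give one of the triples above.

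Represent $u$ by a map $f\colon W'\to S^1$. By homotopy extension and transversality, we may assume that $f$ is the chosen map on $Z'$, that on $X'_k$ it has $S_k$ as the regular preimage of $1$, and that it is smooth with $1$ as a regular value. Then $R=f^{-1}(1)$ is a compact neat hypersurface with boundary $S_k\sqcup M$, up to the orientations of the two parts. The infinite cyclic cover
\[
\widehat W=\{(w,t)\in W'\times\R : f(w)=e^{2\pi it}\}
\]
deformation retracts onto $\widehat X_k$, and the level $t=0$ is a copy of $R$ cutting it into two sides. Lemmas~\ref{lem:bound} and~\ref{lem:data} give
\[
\sign(R;\C)=0,\qquad|\sign(R;\beta)|\leq b.
\]
Applying \eqref{eq:defect} to $R$, we find
\[
|\rho(\Sigma_k;\alpha)|=|\rho(S_k;\beta_k)|\leq|\rho(M;\beta)|+b\leq c+b.
\]
By \eqref{eq:growth}, this bounds $k$.
\end{proof}

\section{Contractible fillings and proof of nonrigidity}\label{sec:fillings}

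To pass from smooth to topological $h$-cobordisms we use two standard facts.

\begin{theorem}[{\cite{KS}}]\label{thm:smoothing}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item A smooth structure on one end of a topological $h$-cobordism of dimension at least six extends over the $h$-cobordism.
\item A closed topological manifold of dimension at least five has only finitely many smooth structures up to diffeomorphism.
\end{enumerate}
\end{theorem}

Both follow from the classification of smoothings by lifts of the stable tangent bundle to $BO$ \cite[Essay~IV, \S4]{KS}. In (i) the lift extends because the end is a deformation retract. For (ii), concordant smoothings are diffeomorphic \cite[Essay~I, \S4]{KS}, and the homotopy groups of $\mathrm{TOP}/O$ are finite \cite[Essay~V, \S5]{KS}.

\begin{theorem}[{\cite[Theorem~3]{Kervaire}}]\label{thm:filling}
If $M$ is a smooth oriented homology sphere of dimension at least five, then for some homotopy sphere $\Theta$ the sum $M\#\Theta$ is the boundary of a compact contractible smooth manifold.
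\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:boundaries}]
Put $M_k=\Sigma_k$ if $N=2d$, and $M_k=X_k$ if $N=2d+1$. In both cases $d\geq3$, and the $M_k$ are homotopy equivalent smooth homology $(N-1)$-spheres.

Fix $l$. By Theorem~\ref{thm:smoothing}, any $M_k$ which is topologically $h$-cobordant to $M_l$ is smoothly $h$-cobordant to one of the finitely many smoothings of $M_l$. By Propositions~\ref{prop:even} and~\ref{prop:odd}, there are only finitely many such $k$. The $M_k$ therefore represent infinitely many topological $h$-cobordism classes.

Choose one $M_k$ from each class. Theorem~\ref{thm:filling} gives a compact contractible smooth $N$-manifold $C_k$ with $\partial C_k=M_k\#\Theta_k$. The homotopy sphere $\Theta_k$ is homeomorphic to $S^{N-1}$ \cite{Smale}, so $\partial C_k$ is homeomorphic to $M_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
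Apply Proposition~\ref{prop:transfer} to the manifolds of Theorem~\ref{thm:boundaries}.
\end{proof}

\section{Dimension five}\label{sec:five}

The case $N=5$ corresponds to $d=2$. The hypothesis $d\geq3$ was needed in the construction of the $Q_k$, in Lemma~\ref{lem:base}(i), and in Theorem~\ref{thm:smoothing}. Our argument therefore does not address Kim's question in dimension five \cite[Open Problem~2]{Kim}.

\end{document}
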